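# A short proof of simultaneous approximation by attracting basins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher, Hill, Lazebnik and Thompson proved that if the sphere is divided into $d$ open sets and their common boundary, then these sets can be approximated by the attracting basins and the Julia set of a rational map that has no other Fatou components. We give a short proof that uses no theorem of complex dynamics. The map is $R+(q/s)^n$, where $R$ comes from Runge's theorem, $q=\prod_j(R-a_j)$, and $s$ is a constant. Three one-line estimates determine its Fatou set. They also show that the Julia set can be taken to have Hausdorff dimension arbitrarily close to $1$.

## 1. Introduction

For a rational map $r$ of the sphere $\widehat{\mathbb C}$, let $r^{\circ k}$ denote the $k$-th iterate. Ordinary exponents always denote powers. The Fatou set $\mathcal F(r)$ is the set of points near which the iterates form a normal family, and the Julia set $\mathcal J(r)$ is its complement. The basin $\mathcal A(\zeta)$ of an attracting fixed point $\zeta$ is the set of points whose orbits converge to $\zeta$. Since $r$ contracts a neighbourhood of $\zeta$, the basin is an open subset of $\mathcal F(r)$. We write $d_H$ for Hausdorff distance in the spherical metric.

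**Theorem 1** (Fisher–Hill–Lazebnik–Thompson [4, Theorem A]). *Let $d\ge2$, and let $A_1,\dots,A_d$ be disjoint nonempty open sets with common boundary $J$ and with $\widehat{\mathbb C}=A_1\sqcup\dots\sqcup A_d\sqcup J$. For every $\varepsilon>0$ there is a rational map $r$ with attracting fixed points $\zeta_1,\dots,\zeta_d$ such that*
$$\mathcal F(r)=\mathcal A(\zeta_1)\sqcup\dots\sqcup\mathcal A(\zeta_d),$$
$$d_H(J,\mathcal J(r))<\varepsilon,\qquad d_H(A_j,\mathcal A(\zeta_j))<\varepsilon\quad(1\le j\le d).$$

In [4], the condition that the $A_j$ and $J$ cover the sphere appears at the start of the proof rather than in the statement. It is not automatic, as one sees by discarding one of $d+1$ Lakes of Wada. It is, however, necessary. If the conclusion holds for every $\varepsilon$, then the closed set $J\cup\bigcup_jA_j$ is dense, so it is the whole sphere. Thus Theorem 1 includes every configuration for which the conclusion can hold.

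### Previous work

Lindsey [5] proved the case in which $d=2$ and $J$ is a Jordan curve. Lindsey and Younsi [6] approximated compact plane sets with connected complement by polynomial filled Julia sets. Bishop, Eremenko and Lazebnik [1, Theorem C] proved the full case $d=2$, using high powers of a rational function with a suitable lemniscate.

The question for general $d$ is due to Younsi. To my knowledge, the only proof for $d\ge3$ is the one in [4], which runs as follows.

1. Take a polynomial $P$ with $d$ critical points on the sphere, all fixed, and conjugate it so that they lie near a point of $J$.
2. Use Runge's theorem to find a rational function $R$ that is close to the $j$-th critical point near that point and on most of $A_j$.
3. Perturb $R$ so that its critical values avoid $\mathcal J(P)$, using the theorem that hyperbolic Julia sets have zero area.
4. Show that, for large $n$, all critical values of $P^{\circ n}\circ R$ are attracted to $d$ fixed points.
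5. Exclude other Fatou components using Sullivan's no wandering domains theorem, the classification of periodic components, and the relation of each type of component to critical orbits.

One can lighten this argument by using nowhere density in step 3 and the classical theory of hyperbolic maps [7, §19] in step 5. It then still needs an auxiliary dynamical system, a perturbation, and a theorem that deduces global dynamics from critical orbits.

### What is new

The proof below needs none of these three ingredients. We write down a map for which every point either lands in one of $d$ trapping discs in a single step, or is a point where $|r'|\ge2$. The description of the Fatou set then follows from the chain rule and the definition of normality.

Apart from elementary complex analysis and the contraction principle, we use only the simplest form of Runge's theorem, with no control on the poles.

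**Runge's theorem** [8, Theorem 13.6]. *A function holomorphic near a compact set $K\subsetneq\widehat{\mathbb C}$ is a uniform limit on $K$ of rational functions.*

(The usual statement has $K\subset\mathbb C$. A Möbius change of variable reduces to that case.)

Sections 2 and 3 contain the whole proof. Section 4 adds a conclusion not in [4]: one can also require $\dim_H\mathcal J(r)<1+\varepsilon$.

From [4] we keep the idea of composing a polynomial with a Runge approximant of a locally constant function, the use of trapping discs, and the routine Hausdorff estimates of Section 3. Using a high power to separate the two sides of a lemniscate comes from [6] and [1]. Sums of a high power and a fixed map, namely $z^n+c$ and $z^n+g(z)$ with $g$ a polynomial, were studied in [2] and [3].

## 2. The construction

**Proposition 2.** *Let $d\ge2$, and let $K_1,\dots,K_d\subset\widehat{\mathbb C}$ be disjoint compact sets with nonempty interiors. There is a rational map $r$ with attracting fixed points $\zeta_j\in K_j$ such that $K_j\subset\mathcal A(\zeta_j)$ for each $j$ and $\mathcal F(r)=\mathcal A(\zeta_1)\sqcup\dots\sqcup\mathcal A(\zeta_d)$.*

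*Proof.* The statement is invariant under Möbius conjugation. After moving an interior point of $K_d$ to $\infty$ and dilating, we may assume that each $K_j$ contains a closed disc $D_j$ of the form
$$D_j=\{|z-a_j|\le5\}\quad(j<d),\qquad D_d=\{|z|\ge M\}\cup\{\infty\},$$
where $a_j\in\mathbb C$ and $M>0$.

**The map.** Put $p(w)=\prod_{j<d}(w-a_j)$, and pick $b\in\mathbb C$ with $|p(b)|>1$. The sphere is connected, so $\bigcup_jK_j\neq\widehat{\mathbb C}$. Apply Runge's theorem to the function equal to $a_j$ near $K_j$ for $j<d$, and to $b$ near $K_d$. For a sufficiently close rational approximant $R$, the functions $R$ and $q=p\circ R$ satisfy
$$|R-a_j|<1\ \text{ and }\ |q|<\tfrac12\ \text{ on }K_j\quad(j<d),\qquad |q|>1\ \text{ on }K_d.\tag{1}$$
In particular $q$ is nonconstant, so it has finitely many critical values. Choose $\frac12<s<t<1$ so that none of them has modulus in $[s,t]$, and set
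$$\boxed{\,r=R+(q/s)^n.\,}$$

**Three estimates.** The following hold for all sufficiently large $n$.

**(a)** *Where $|q|\le s$.* At such a point some factor $R-a_j$ of $q$ has modulus less than $1$. For any such $j$,
$$|r-a_j|\le|R-a_j|+|q/s|^n<2.$$

**(b)** *Where $|q|\ge t$.* Since $\deg p\ge1$, the function $|w/p(w)|$ is bounded on $\{w\in\mathbb C:|p(w)|\ge t\}$, say by $C$. Hence $|R|\le C|q|$, and for large $n$,
$$|r|\ge|q|\left(\frac{t^{n-1}}{s^n}-C\right)\ge(t/s)^n-Ct\ge3M.$$
At the poles of $q$, the bound $|r|\ge3M$ follows by continuity.

**(c)** *On $E=\{s\le|q|\le t\}$.* This set is compact, and it omits $\infty$ by (1). It contains no pole of $R$, because such a pole is also a pole of $q$. It contains no zero of $q'$, by the choice of $s$ and $t$. Since $r'=R'+\frac ns(q/s)^{n-1}q'$, for large $n$ we have on $E$
$$|r'|\ge n\min_E|q'|-\max_E|R'|\ge2.$$

Fix such an $n$. By (1), (a) and (b),
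$$|r-a_j|<2\ \text{ on }K_j\quad(j<d),\qquad|r|\ge3M\ \text{ on }K_d.\tag{2}$$

**The fixed points.** Use the coordinate $u=z-a_j$ on $D_j$ for $j<d$, and $u=5M/z$ on $D_d$. By (2), in this coordinate $r$ is a holomorphic map from $\{|u|\le5\}$ into $\{|u|\le2\}$. Cauchy's estimate bounds its derivative by $2/3$ on the smaller disc. The contraction principle therefore gives an attracting fixed point $\zeta_j\in D_j$ that attracts all of $D_j$.

By (2) again, $r(K_j)\subset D_j$, so $K_j\subset\mathcal A(\zeta_j)$. The $\zeta_j$ are distinct, so their basins are disjoint. Having two attracting fixed points, $r$ has degree at least $2$.

**The Fatou set.** By (a) and (b), every point outside $E$ is mapped into some $D_j$, and so lies in one of the $d$ basins. If $z$ lies in none of them, its whole orbit therefore stays in the bounded set $E$. By (c) and the chain rule,
$$|(r^{\circ k})'(z)|\ge2^k\qquad\text{for all }k.$$
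No subsequence of the iterates can then converge uniformly near $z$ in the spherical metric. Indeed, its limit would be finite at $z$, hence holomorphic near $z$, and the derivatives at $z$ would converge. So $z\in\mathcal J(r)$, and $\mathcal F(r)$ is exactly the union of the $d$ basins. ∎

## 3. Proof of Theorem 1

Let $N_\eta(X)$ denote the open spherical $\eta$-neighbourhood of $X$, and put $\eta=\varepsilon/2$. By compactness of $\overline{A_j}=A_j\sqcup J$, there is a finite set $F_j\subset A_j$ with $\overline{A_j}\subset N_\eta(F_j)$. Choose $\delta\in(0,\eta)$ smaller than the distance from $\bigcup_jF_j$ to $J$, and let
$$K_j=\overline{A_j}\setminus N_\delta(J).$$
Then $K_j$ is a compact subset of $A_j$ whose interior contains $F_j$, and
$$A_j\cup J\subset N_\eta(K_j),\qquad\widehat{\mathbb C}\setminus(K_1\cup\dots\cup K_d)\subset N_\eta(J).\tag{3}$$

Take $r$ from Proposition 2, and write $\mathcal A_j=\mathcal A(\zeta_j)\supset K_j$. Four inclusions follow from (3).

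* $A_j\subset N_\eta(\mathcal A_j)$, because $K_j\subset\mathcal A_j$.
* $\mathcal A_j\subset K_j\cup N_\eta(J)\subset N_\eta(A_j)$, because $\mathcal A_j$ misses $K_i$ for $i\ne j$, and $J=\partial A_j$.
* $\mathcal J(r)\subset N_\eta(J)$, because $\mathcal J(r)$ misses every $K_i$.
* $J\subset N_\eta(\mathcal J(r))$. Indeed, an open disc of radius $\eta$ centred on $J$ meets both $K_1$ and $K_2$. Being connected, it is not covered by the disjoint open sets $\mathcal A_1,\dots,\mathcal A_d$, so it meets $\mathcal J(r)$.

All the Hausdorff distances in the theorem are therefore at most $\eta<\varepsilon$. ∎

## 4. A by-product: dimension close to one

In the coordinate of Section 2 we have $\mathcal J(r)\subset E$. So (c) shows directly that $r$ is expanding on its Julia set, that is, hyperbolic. Moreover, the expansion grows in proportion to the degree, which gives the following.

**Theorem 3.** *In Theorem 1, the map $r$ can be chosen so that also $\dim_H\mathcal J(r)<1+\varepsilon$.*

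*Proof.* Möbius maps preserve Hausdorff dimension, so we work in the coordinate of Section 2, with Euclidean discs. Write $X=\mathcal J(r)$. For $n\ge2$, the map $r$ is the composition of $R$ with the polynomial $w+(p(w)/s)^n$, so it has degree $m=n\deg q$. By (c), there is $c>0$ independent of $n$ such that $|r'|>\lambda:=cn>1$ on $X$ for all large $n$.

We now use the standard covering argument for expanding maps. Let
$$U=\{z\in\mathbb C:\ r(z)\neq\infty,\ |r'(z)|>\lambda\}.$$
Since $X$ is the complement of the basins, $r^{-1}(X)=X\subset U$. The compact set $r(\widehat{\mathbb C}\setminus U)$ therefore misses $X$. Hence, for some $\rho>0$, it misses every disc of radius $\rho$ centred on $X$.

Such a disc contains no critical value. So $r$ has $m$ inverse branches on it, each with derivative of modulus less than $1/\lambda$. It follows that the preimage of a disc of radius $\sigma\le\rho$ centred on $X$ is covered by $m$ discs of radius $\sigma/\lambda$ centred on $X$.

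Cover $X$ by finitely many discs of radius $\rho$ centred on $X$, say $L$ of them. Pulling back $k$ times covers $X$ by $Lm^k$ discs of radius $\rho\lambda^{-k}$. Letting $k\to\infty$ gives
$$\dim_HX\le\frac{\log m}{\log\lambda}=\frac{\log(n\deg q)}{\log(cn)}.$$
The right side tends to $1$ as $n\to\infty$, and Sections 2 and 3 apply to every sufficiently large $n$. ∎

The constant $1$ is optimal, because a compact set that separates the sphere has Hausdorff dimension at least $1$.

## References

[1] C. J. Bishop, A. Eremenko and K. Lazebnik, *On the shapes of rational lemniscates*, Geom. Funct. Anal. 35 (2025); arXiv:2407.14610.

[2] S. H. Boyd and M. J. Schulz, *Geometric limits of Mandelbrot and Julia sets under degree growth*, arXiv:1109.2166.

[3] M. Brame and S. Kaschner, *Geometric limits of Julia sets for sums of power maps and polynomials*, arXiv:1904.08543.

[4] C. Fisher, A. Hill, K. Lazebnik and P. Thompson, *Simultaneous approximation by attracting basins*, arXiv:2605.09903 (2026).

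[5] K. A. Lindsey, *Shapes of polynomial Julia sets*, Ergodic Theory Dynam. Systems 35 (2015); arXiv:1209.0143.

[6] K. A. Lindsey and M. Younsi, *Fekete polynomials and shapes of Julia sets*, Trans. Amer. Math. Soc. 371 (2019); arXiv:1607.05055.

[7] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.

[8] W. Rudin, *Real and Complex Analysis*, 3rd ed., McGraw-Hill, 1987.
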